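\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}

\def\pf{\noindent{\bf Proof.\ \,}}
\def\eop{\hfill$\square$\medskip}
\def\C{{\bf C}}
\def\Q{{\bf Q}}
\def\Z{{\bf Z}}
\def\F{{\bf F}}
\def\M{{\cal M}}
\def\tr{{\rm tr}}

\title{Conformal Designs modulo $n$ and the Anomalies of\\ Self-Dual Vertex Operator Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that the trace identities behind conformal designs survive as congruences when a continuous symmetry of a self-dual vertex operator algebra $V$ is replaced by an automorphism of finite order. In central charge $24k$, we obtain a congruence between the anomaly of any such automorphism and its eigenvalues on $V_k$. It gives a proof, independent of the Monster, that the numbers $h$ of Conway and Norton divide $24$. In any central charge $c$, we show that if a twisted module for an automorphism of $p$-power order carries a projective action with multiplier of order divisible by $p$, then $p\leq c/2+1$. This bound is sharp. As applications, we prove the divisibility of $\dim V_k$ predicted by the Segal--Stolz--Teichner conjecture for several classes of vertex operator algebras, and we restrict the symmetries of extremal ones.
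\end{abstract}

\section{Introduction}

The roots of a Niemeier lattice form a spherical $2$-design. The corresponding fact for vertex operator algebras is the equation $h^\vee/\ell=(\dim V_1-24)/24$ of Schellekens~\cite{Sch} (see also~\cite{DM}), which computes the level $\ell$ of a symmetry from its action on $V_1$. H\"ohn~\cite{Ho} placed such identities in a theory of conformal designs and showed that extremal vertex operator algebras support $11$-, $7$- or $3$-designs. Schellekens' equation is empty if $V_1=0$, as for the Moonshine module and the hypothetical extremal algebras of central charge $48$, $72$, $\ldots$\,. For an automorphism of finite order $n$, the level is replaced by a residue class modulo $n$, called its type or anomaly. In this paper we find the identities which it satisfies.

Whether those extremal algebras exist is the main question left open in~\cite{Ho}, and it gained importance through~\cite{Wi}. Lin and Pei~\cite{LP} observed that the Segal--Stolz--Teichner conjecture implies
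\begin{equation}\label{linpei}
k\cdot\dim V_k\equiv 0 \pmod{12}
\end{equation}
for every self-dual $V$ of central charge $24k$. This would exclude extremal algebras of central charge $48$, $72$, $96$ and $120$. We prove neither (\ref{linpei}) in general nor this non-existence. What we prove, for all self-dual $V$ and without any conjecture, is an equivariant counterpart of (\ref{linpei}) for cyclic groups. It implies (\ref{linpei}) when $V$ has suitable anomalous automorphisms.

\medskip

The paper has the following plan. The introduction ends with the identity for lattices which serves as our model. In Section~2 we show that the twisted characters of an automorphism of order $n$ form a section of a line bundle on the $n$-torsion of the universal elliptic curve, and that this section is defined over $\Z$ (Theorem~\ref{integral}). All later results about automorphisms come from reducing it modulo an integer. Section~3 contains a version modulo $p$ of H\"ohn's theorem on extremal algebras. Section~4 contains the main results: the congruence for the anomaly (Theorem~\ref{anomaly}), the bound $p\leq c/2+1$ (Theorem~\ref{hasse}) and the divisibility of $\dim V_k$ (Theorem~\ref{divisible}).

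Several ingredients are borrowed. Twisted characters are viewed as functions on torsion points in equivariant elliptic cohomology~\cite{Dev,Gan}. Taylor coefficients of Jacobi forms are used as in~\cite{EZ}, and supersingular curves as in~\cite{Ogg}. Constraints of the shape of Theorem~\ref{anomaly} are suggested by the work of Tachikawa and Yamashita~\cite{TY}, which presupposes the Segal--Stolz--Teichner conjecture. For lattices, the divisibility is a theorem of Borcherds~\cite{Bo2}. For the Monster, Johnson-Freyd~\cite{JF} determined the whole anomaly from the structure of the group. To my knowledge, Theorems~\ref{anomaly} and~\ref{hasse} were not known for general $V$. A different approach to $V_1=0$, through partition functions of higher genus, is developed in~\cite{CC}; the bound on slopes which it requires fails in large genus~\cite{BG}.

\bigskip

We write $e(x)=e^{2\pi i x}$, $q=e(\tau)$, $u=e(z)$ and $E_2=1-24\sum_{m\geq 1}\sigma_1(m)q^m$. Let $L$ be an even unimodular lattice of rank $24k$ and let $\lambda\in L$ have norm $2t$. The series
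$$\phi=\Delta^{-k}\sum_{x\in L}q^{(x,x)/2}u^{(x,\lambda)}=\sum_{m,r}C(m,r)\,q^{m-k}u^r$$
is a Jacobi form of weight $0$ and index $t$. Hence $6\sum r^2C(m,r)q^{m-k}-tE_2\,\phi(\tau,0)$ is a modular form of weight $2$ with a pole at the cusp. Such a form has constant term zero, so
\begin{equation}\label{lattice}
t\,N=6\sum_r r^2\,C(k,r),
\end{equation}
where $N$ is the constant term of $E_2\,\phi(\tau,0)$. For $k=1$, $N$ is the number of roots and (\ref{lattice}) is their $2$-design property. An automorphism of order $n$ only provides the values of $\phi$ at $n$-torsion points, so it cannot be differentiated in $z$. Modulo $n$, however, the $n$-torsion contains an infinitesimal neighbourhood of the origin. This is why (\ref{lattice}) persists as a congruence.

\section{Definitions and basic properties}

A vertex operator algebra $V$ is called {\it self-dual\/} if it is simple, rational, $C_2$-cofinite and of CFT type, and has no irreducible module other than $V$. Unitarity is not assumed. The central charge $c$ is divisible by $8$, and we take it to be positive. We put $k=[c/24]$ and denote characters by $\chi$. One calls $V$ {\it extremal\/} if $V_m$ lies in the Virasoro subalgebra for all $m\leq k$.

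Let $g$ be an automorphism of order $n$ and let $V^{(r)}$ be its eigenspace for the eigenvalue $e(r/n)$. The invariant bilinear form shows $\dim V_m^{(r)}=\dim V_m^{(-r)}$. There is a unique irreducible $g$-twisted module $V(g)$~\cite{DLM}. Its conformal weight $\rho$ lies in $n^{-2}\Z$, and the class of $n^2\rho$ modulo $n$ is the {\it type\/} of $g$. We use the following result, which rests on~\cite{DLM,CM}.

\begin{theorem}[\cite{EMS}, Section~5; \cite{Mo}, Chapter~4]\label{ems}
Let $t$ be an integer representing the type of $g$. The irreducible $V^g$-modules can be labelled $W^{(a,b)}$, with $0\leq a<n$ and $b\in\Z/n$, so that $W^{(0,b)}=V^{(b)}$ and $\bigoplus_b W^{(a,b)}=V(g^a)$, and so that the holomorphic functions $F_{a,b}=\eta^c\chi_{W^{(a,b)}}$ satisfy
\begin{align}
F_{a,b}&\in q^{ab/n+ta^2/n^2}\,\Z((q)),\label{Tlaw}\\
F_{a,b}(-1/\tau)&=\frac{\tau^{c/2}}{n}\sum_{a',b'}e\Bigl(-\frac{ab'+a'b}{n}-\frac{2taa'}{n^2}\Bigr)F_{a',b'}(\tau).\label{Slaw}
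\end{align}
\end{theorem}

The references take $0\leq t<n$. Passing from $t$ to $t+n$ amounts to the relabelling $(a,b)\mapsto(a,b-a)$, so any representative may be used.

We define a function $T(\tau,z)$ on the points $z\in\frac1n(\Z\tau+\Z)$. For $0\leq a<n$ and $l\in\Z$ let
$$T\Bigl(\tau,\frac{a\tau+l}{n}\Bigr)=q^{-ta^2/n^2}\sum_b e(bl/n)\,F_{a,b}(\tau),$$
and extend by the rule
\begin{equation}\label{elliptic}
T(\tau,z+\tau)=q^{-t}u^{-2t}\,T(\tau,z).
\end{equation}

\begin{lemma}\label{jacobi}
The function $T$ transforms under ${\rm SL}_2(\Z)$ like a Jacobi form of weight $c/2$ and index $t$.
\end{lemma}
\pf The two sides of each transformation law have the same multipliers under translation of $z$ by periods. It is therefore enough to check the two generators on representatives of the torsion points. The law $T(\tau+1,z)=T(\tau,z)$ follows from (\ref{Tlaw}). For the other generator let $0\leq a,l<n$, $z=(l\tau-a)/n$ and $\tau'=-1/\tau$, so that $z/\tau=(a\tau'+l)/n$. We insert (\ref{Slaw}) into the definition of $T(\tau',z/\tau)$. The sum over $b$ forces $a'=l$, and we obtain
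$$T(\tau',z/\tau)=\tau^{c/2}\,e\Bigl(\frac{ta^2}{n^2\tau}-\frac{2tal}{n^2}\Bigr)\sum_{b'}e(-ab'/n)F_{l,b'}(\tau)=\tau^{c/2}e(tz^2/\tau)\,T(\tau,z).$$
\eop

From now on we choose $2t>n^2$, unless we say otherwise. Let $\M$ be the moduli stack of elliptic curves over $\Z$. Consider an elliptic curve
$$E:\ y^2+a_1xy+a_3y=x^3+a_2x^2+a_4x+a_6$$
over a ring $B$, with its invariant differential $\varpi$ and origin $O$. The universal case is $B=A=\Z[a_1,\ldots,a_6,\Delta^{-1}]$. Let ${\cal L}$ be the module of sections of ${\cal O}(2t\cdot O)$. It has as basis the monomials $x^i$ and $x^iy$ of pole order at most $2t$. Let ${\cal P}$ be the module of sections of the restriction of ${\cal O}(2t\cdot O)$ to $E[n]$. Since $E[n]$ is finite and locally free of degree $n^2<2t$, we have an exact sequence of projective modules
$$0\longrightarrow{\cal K}\longrightarrow{\cal L}\longrightarrow{\cal P}\longrightarrow 0,$$
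which is compatible with base change.

A {\it section of ${\cal P}$ of weight $\kappa$\/} assigns to each pair $(E,\varpi)$ an element of ${\cal P}$. The assignment must be compatible with base change and isomorphisms, and homogeneous of degree $-\kappa$ in $\varpi$. Modular forms over a ring are defined in the same way, with values in $B$~\cite{Ka}. They are allowed to have a pole at the cusp unless they are called holomorphic. We put $R=\Z((q))$.

\begin{prop}[$q$-expansion principle]\label{qexp}
Let ${\cal E}$ be a vector bundle on $\M$. Suppose that the value of a complex analytic section of ${\cal E}$ on the Tate curve is defined over $R$. Then the section is algebraic and defined over $\Z$.
\end{prop}
\pf The argument is that of~\cite{Ka}, Section~1.6. The section is meromorphic at the cusp, hence algebraic over $\C$. For every abelian group $G$, evaluation on the Tate curve is injective on $H^0(\M,{\cal E}\otimes G)$. Indeed, by flatness it suffices to treat $G=\Z$ and $G=\F_p$. In these cases it holds because $\M$ and $\M\otimes\F_p$ are integral and the Tate curve lies over their generic points. Taking $G=\C/\Z$ proves the claim. \eop

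The weak Jacobi form
$$\Theta=(u-2+u^{-1})\prod_{m\geq1}\frac{(1-q^mu)^2(1-q^mu^{-1})^2}{(1-q^m)^4}$$
has weight $-2$ and index $1$. Its only zeros are double zeros at the periods~\cite{EZ}.

\begin{theorem}\label{integral}
There is a section $\sigma$ of ${\cal P}$ of weight $c/2+2t$, defined over $\Z$, such that $\sigma\,\Theta^t=T$ on the curves $(\C/(\Z\tau+\Z),\,2\pi i\,dz)$.
\end{theorem}
\pf On such a curve, multiplication by $\Theta^t$ identifies ${\cal P}$ with the functions on $\frac1n(\Z\tau+\Z)$ which have period $1$ and satisfy (\ref{elliptic}). By Lemma~\ref{jacobi}, the formula therefore defines an analytic section of weight $c/2+2t$.

The $n$-torsion of the Tate curve over $R$ is the disjoint union of the spectra of the rings
$$R_a=R[u]/(u^n-q^a),\qquad 0\leq a<n,$$
and its tautological point has the usual coordinates $x(u)$, $y(u)$ (\cite{KM}, Section~8.8). For $a\neq0$ the component does not meet the origin. There the line bundle is generated by $1$, and $\Theta$ is a unit of $R_a$. For $a=0$ the line bundle is generated by $x^t$, and $x\Theta\in 1+q\,\Z[u^{\pm1}][[q]]$ is a unit of $R_0$. So multiplication by $\Theta^t$ is an isomorphism from ${\cal P}$ onto $\prod_aR_a$. The $a$-th component of $T$ is
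\begin{equation}\label{component}
T_a=\sum_{b=0}^{n-1}u^b\,q^{-ab/n-ta^2/n^2}F_{a,b},
\end{equation}
and it lies in $R_a$ by (\ref{Tlaw}). Now apply Proposition~\ref{qexp}. \eop

Let $\Phi_0\in{\cal L}$ represent the value of $\sigma$ on the Tate curve over $R$. We can write
\begin{equation}\label{lift}
\Phi_0\,\Theta^t=\prod_{m\geq1}(1-q^m)^c\cdot\sum_{m,r}C(m,r)\,q^mu^r
\end{equation}
with integers $C(m,r)$, of which only finitely many are non-zero for each $m$. The case $a=0$ of (\ref{component}) gives
\begin{equation}\label{classes}
\sum_{r\equiv b\ ({\rm mod}\ n)}C(m,r)=\dim V_m^{(b)}.
\end{equation}

We next take Taylor coefficients. Let $\xi=-x/y$ be the formal parameter at $O$. If $B$ has no $\Z$-torsion, let $w=\int\varpi\in(B\otimes\Q)[[\xi]]$ be the formal logarithm. On the Tate curve one has $u=e^w$. For $\Phi\in{\cal L}$ we define $D_i(\Phi)\in B\otimes\Q$ by
$$w^{2t}\,\Phi=\sum_{i\geq0}D_i(\Phi)\,w^i.$$
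We always have $\xi^{2t}\Phi\in B[[\xi]]$. The ideal of $E[n]$ in $B[[\xi]]$ is generated by the multiplication series $[n](\xi)$, so
\begin{equation}\label{kernel}
\xi^{2t}\,\Phi\in[n](\xi)\,B[[\xi]]\qquad\hbox{for }\Phi\in{\cal K}.
\end{equation}

\begin{lemma}\label{taylor}
Let $\Lambda$ be $\Z$ or $\Z_{(p)}$, and let $d$ and $M$ be positive integers. Suppose that, for the universal curve, $d\,D_i$ maps ${\cal L}$ into $A\otimes\Lambda$ and ${\cal K}$ into $M(A\otimes\Lambda)$. Then $d\,D_i(\Phi_0)$ is the $q$-expansion of a modular form of weight $c/2+i$ over $\Lambda/M\Lambda$.
\end{lemma}
\pf By base change from $A$, the map $d\,D_i$ induces a linear form on ${\cal P}$ modulo $M$ for every Weierstrass curve. The parameter $w$ depends only on $(E,\varpi)$, and replacing $\varpi$ by $\lambda\varpi$ multiplies $D_i$ by $\lambda^{2t-i}$. Thus the linear form has weight $i-2t$ under changes of coordinates. It is enough to know this for the universal change of coordinates, whose ring has no torsion. We apply the linear form to $\sigma$. \eop

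\section{Designs modulo $p$ associated to extremal vertex operator algebras}

The following is the analog, for a symmetry of prime order, of Theorem~3.1 of~\cite{Ho}.

\begin{theorem}\label{designs}
Let $V$ be extremal and let $s=11$, $7$ or $3$ according as $c\equiv0$, $8$ or $16\pmod{24}$. Let $g$ have prime order $p\geq5$ and type $0$. Then for all $m$ and all $1\leq i\leq\min(s,p-2)$,
$$\sum_{r\in\Z/p}r^i\,\dim V_m^{(r)}\equiv0\pmod p.$$
\end{theorem}
\pf The series $w/\xi$ has $p$-integral coefficients modulo $\xi^{p-1}$. Hence $D_i$ is $p$-integral on ${\cal L}$ for $i\leq p-2$. Since $[p](\xi)\equiv0$ modulo $(p,\xi^p)$, it is divisible by $p$ on ${\cal K}$, by (\ref{kernel}). So Lemma~\ref{taylor} applies with $M=p$.

The series $w^2/\Theta=1+O(w^2)$ is $p$-integral modulo $w^{p-1}$, and $p$ divides $t$. Therefore $(w^2/\Theta)^t\equiv1$ modulo $(p,w^{p-1})$. By (\ref{lift}) and (\ref{classes}),
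$$\prod_{m\geq1}(1-q^m)^c\cdot\sum_m q^m\sum_{r\in\Z/p}r^i\dim V_m^{(r)}$$
is a modular form of weight $c/2+i$ over $\F_p$. As $g$ fixes $V_m$ for $m\leq k$, the expansion is $O(q^{k+1})$. The quotient by $\Delta^{k+1}$ is a holomorphic form of weight $c/2+i-12(k+1)$. This weight is negative for $i\leq s$, so the form vanishes. \eop

For $c\equiv0\pmod{24}$ and $5\leq p\leq13$, the theorem says that the multiplicities of the non-trivial eigenvalues of $g$ on $V_m$ are all congruent modulo $p$.

\section{Anomalies}

\subsection{Statement of results}

For $c=24k$, let $N(V)$ be the constant term of $E_2\,\chi_V$:
$$N(V)=\dim V_k-24\sum_{m=1}^k\sigma_1(m)\dim V_{k-m}.$$

\begin{theorem}\label{anomaly}
Let $V$ be a self-dual vertex operator algebra of central charge $24k$, and let $g$ be an automorphism of order $n$ and type $t$. Then
$$t\,N(V)\equiv6\sum_{r\in\Z/n}r^2\,\dim V_k^{(r)}\pmod n.$$
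\end{theorem}

A second manifestation of the anomaly is that a finite group $H$ of automorphisms commuting with $g$ acts only projectively on $V(g)$. The class of this action in $H^2(H,\C^\times)$ is its {\it multiplier\/}. Taking determinants shows that the order of the multiplier divides the dimension of every homogeneous subspace of $V(g)$.

\begin{theorem}\label{hasse}
Let $V$ be self-dual of any central charge $c$, and let the order of $g\neq1$ be a power of a prime $p$. Assume that $p$ divides the dimension of every homogeneous subspace of $V(g)$, as is the case if some multiplier on $V(g)$ has order divisible by $p$. Then the modular form $\eta^c\chi_V$ vanishes on every supersingular elliptic curve of characteristic $p$. In particular
$$p\leq c/2+1,$$
and if $24$ divides $c$, then $p$ divides $N(V)$.
\end{theorem}

Let ${\cal O}\subset\C$ be a discrete valuation ring of residue characteristic $p$. A {\it self-dual form of $V$ at $p$\/} is a direct sum of ${\cal O}$-lattices in the spaces $V_m$, for some such ${\cal O}$, with two properties. It is closed under all products $a_{(i)}b$, and it is unimodular for the invariant bilinear form normalized by $({\bf 1},{\bf 1})=1$. Lattice vertex operator algebras and the Moonshine module have self-dual forms at all primes~\cite{Bo1,Ca}.

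If $g$ has type $0$, we label the modules using $t=0$. An {\it orbifold\/} of $V$ by $g$ is a self-dual vertex operator algebra of the form $\bigoplus_aW^{(a,0)}$.

\begin{theorem}\label{divisible}
Let $V$ be self-dual of central charge $24k$, and let $(p,d)$ be $(2,4)$ or $(3,3)$.
\begin{enumerate}
\item[(a)] For every automorphism of order $n$ and type $t$, the number $t\dim V_k$ is divisible by $\gcd(n,12)$. In particular, $d\mid\dim V_k$ if $d\mid n$ and $p\nmid t$.
\item[(b)] If $V$ has a self-dual form at $p$, then $d\mid\dim V_k$.
\item[(c)] If $V'$ is an orbifold of $V$ by an automorphism of order $n$ prime to $p$, then $n\dim V'_k\equiv\dim V_k\pmod d$.
\end{enumerate}
\end{theorem}

Thus the $p$-part of (\ref{linpei}) holds for every $V$ that is joined, by a chain of cyclic orbifolds of orders prime to $p$, to an algebra satisfying the hypothesis of (b) or of the second sentence of (a).

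For $c=24$ and $V_1=0$ we have $N(V)=-24$, and Theorems~\ref{anomaly} and~\ref{hasse} give:

\begin{corollary}\label{moonshine}
Let $V$ be self-dual with $c=24$ and $V_1=0$, and let $g$ have order $n$ and type $t$. Then $h=n/\gcd(n,t)$ divides $24$. If $n$ is a power of a prime $p\geq5$, every multiplier on $V(g)$ has order prime to $p$. \eop
\end{corollary}

For an extremal algebra of central charge $24k$, every automorphism fixes $V_k$. Let $P(m)$ be the number of partitions of $m$. Then $\dim V_m=P(m)-P(m-1)$ for $m\leq k$. The identity $\sum_m\sigma_1(m)P(k-m)=kP(k)$ shows that $N(V)$ equals
$$N_k=(1-24k)\,P(k)-(25-24k)\,P(k-1).$$
The first values are as follows.
$$\begin{array}{|l|c|c|c|c|c|c|}\hline
\hbox{central charge}&24&48&72&96&120&144\\ \hline
\dim V_k&0&1&1&2&2&4\\ \hline
N_k&-24&-71&-119&-262&-358&-740\\ \hline
\end{array}$$

\begin{corollary}\label{extremal}
Let $V$ be extremal of central charge $24k$.
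\begin{enumerate}
\item[(a)] Every automorphism of order $n$ and type $t$ satisfies $N_k\,t\equiv0\pmod n$.
\item[(b)] If $c=48$, every automorphism of order prime to $71$ has type $0$. Moreover, if $g$ has order a power of any prime $p$, every multiplier on $V(g)$ has order prime to $p$.
\item[(c)] Let $c=48$, $72$, $96$ or $120$, and let $p=2$ or $3$. No chain of cyclic orbifolds of orders prime to $p$ joins $V$ to an algebra with a self-dual form at $p$.
\end{enumerate}
\end{corollary}
\pf Part (a) is Theorem~\ref{anomaly}. Part (b) follows from (a) and Theorem~\ref{hasse}, since $71>25$. Part (c) follows from the table and Theorem~\ref{divisible}~(b),~(c). \eop

\subsection{Forms of weight two}

Over $\C$, a modular form of weight $2$ has constant term zero. Over $\Z/M$ this can fail, because of the Hasse invariants at $2$ and $3$. The next lemma is essentially Proposition~II.5.6 of~\cite{Ma}.

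\begin{lemma}\label{mazur}
The constant term of a modular form of weight $2$ over $\Z/M$ is annihilated by $\gcd(12,M)$.
\end{lemma}
\pf For $i\geq0$, the integral form
$$j^i\,\frac{E_4^2E_6}{\Delta}=-\frac{1}{i+1}\,q\frac{d}{dq}\,j^{i+1}$$
begins with $q^{-i-1}$ and has no constant term. After subtracting multiples of these forms, we may assume that the given form is holomorphic. It is then an invariant polynomial of weight $2$ in the $a_i$~\cite{De}, say $\lambda a_1^2+\mu a_2$. Invariance under $a_1\mapsto a_1+2s$, $a_2\mapsto a_2-sa_1+3r-s^2$ gives $\mu=4\lambda$ and $3\mu=0$. Hence $12$ annihilates the form. \eop

For $c=24k$, Zhu's theorem~\cite{Zhu} gives $\chi_V=Q(j)$ with a polynomial $Q\in\Z[X]$.

\begin{lemma}\label{constant}
One has $Q(0)\equiv Q(1728)\equiv\dim V_k\equiv N(V)\pmod{24}$.
\end{lemma}
\pf As $E_4\equiv E_6\equiv1\pmod{24}$, we have $j^{i+1}\equiv j^iE_4^2E_6/\Delta\pmod{24}$ for $i\geq0$. So the constant term of $j^{i+1}$ is divisible by $24$, and $\dim V_k\equiv Q(0)$. The other congruences are clear. \eop

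\subsection{Proof of Theorem~\ref{anomaly}}

Put $\varepsilon=12$ for even $n$ and $\varepsilon=6$ for odd $n$, and let $M=\varepsilon n$. Then $\gcd(12,M)=\varepsilon$. We verify the hypotheses of Lemma~\ref{taylor} for $12D_2$.

With $b_2=a_1^2+4a_2$, we have
$$x=w^{-2}-\frac{b_2}{12}+O(w^2),\qquad y=-w^{-3}-\frac{a_1}{2}w^{-2}+O(1).$$
Let $\Phi=\alpha x^t+\beta x^{t-2}y+\gamma x^{t-1}+\cdots$, where the dots denote terms of smaller pole order. Then
$$12D_2(\Phi)=12\gamma-6a_1\beta-t\,b_2\,\alpha,$$
which lies in $A$.

Now let $\Phi\in{\cal K}$. By (\ref{kernel}) we can write $\xi^{2t}\Phi=[n](\xi)\,(h_0+h_1\xi+\cdots)$ with $h_i\in A$. From $\xi=w-\frac12a_1w^2+O(w^3)$ we obtain
$$(w/\xi)^{2t}=1+ta_1w+O(w^2),\qquad[n](\xi)=nw-\tfrac12a_1n^2w^2+O(w^3).$$
Therefore
$$12D_2(\Phi)=12n\,(h_1+ta_1h_0)-6n^2a_1h_0,$$
which lies in $MA$.

Lemma~\ref{taylor} now shows that $f=12D_2(\Phi_0)/\Delta^k$ is the expansion of a modular form of weight $2$ over $\Z/M$. The product formula gives $\Theta=w^2\bigl(1+\frac1{12}E_2w^2+O(w^4)\bigr)$. Together with (\ref{lift}) and (\ref{classes}), this yields
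$$f=6\sum_{m,r}r^2\,C(m,r)\,q^{m-k}-t\,E_2\,\chi_V.$$
By Lemma~\ref{mazur}, $\varepsilon$ times the constant term of $f$ is divisible by $\varepsilon n$. Hence
$$t\,N(V)\equiv6\sum_{r\in\Z}r^2\,C(k,r)\pmod n.$$
Modulo $n$, the square $r^2$ depends only on the class of $r$. So (\ref{classes}) completes the proof. \eop

\subsection{Proof of Theorem~\ref{hasse}}

Let $Y$ be the $n$-torsion of the universal curve over $\M\otimes\F_p$. We regard $\sigma$ as a section of a line bundle on $Y$. The component $R_1\otimes\F_p=\F_p((u))$ of the torsion of the Tate curve defines a point $y$ of $Y$ above the generic point of $\M\otimes\F_p$.

For different $b$, the exponents in the series $F_{1,b}$ lie in different classes modulo $1$. So every homogeneous subspace of $V(g)$ lies in a single module $W^{(1,b)}$. By the hypothesis, all $F_{1,b}$ vanish modulo $p$. By (\ref{component}), $\sigma$ vanishes at $y$, hence at every point of the closure of $y$.

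Since $Y$ is finite over $\M\otimes\F_p$, this closure has a point above every elliptic curve. As $n$ is a power of $p$, the only geometric $n$-torsion point of a supersingular curve is the origin. So $\sigma$ vanishes at the origin of every supersingular curve. The restriction of $\sigma$ to the origin is the modular form $D_0(\sigma)$, which equals $\eta^c\chi_V$ by (\ref{lift}) and (\ref{classes}). This proves the first assertion.

Let $p\geq5$. The Hasse invariant $E_{p-1}$ has simple zeros exactly at the supersingular curves (\cite{KM}, Section~12.4). Thus $\eta^c\chi_V=E_{p-1}f$ with a holomorphic form $f$ over $\F_p$ of weight $c/2-p+1$. The constant term of $f$ is $1$, so its weight is not negative, and $p\leq c/2+1$. If $c=24k$, the congruences $E_{p-1}\equiv1$ and $E_{p+1}\equiv E_2$ show that $E_2\chi_V$ is, modulo $p$, the expansion of the form $E_{p+1}f/\Delta^k$ of weight $2$. Lemma~\ref{mazur} gives $p\mid N(V)$.

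For $p=2$ and $3$ the inequality holds because $c\geq8$. Here the supersingular curve has $j=0$. So $p\mid Q(0)$ if $c=24k$, and Lemma~\ref{constant} gives $p\mid N(V)$. \eop

\subsection{Proof of Theorem~\ref{divisible}}

(a) The right hand side in Theorem~\ref{anomaly} is divisible by $6$. If $4\mid n$, the odd classes $r$ occur in pairs $\pm r$ with equal multiplicities, so it is divisible by $12$. Now use $N(V)\equiv\dim V_k\pmod{24}$.

\smallskip

(b) Let $\pi$ be a uniformizer of ${\cal O}$, and let $\omega$ be the Virasoro vector. Suppose that $(v,\omega)\in\pi{\cal O}$ for all $v$ of weight $2$ in the form. By unimodularity $\omega/\pi$ then lies in the form, so $L_0/\pi$ preserves it. This is impossible, because $L_0$ has both eigenvalues $2$ and $3$. Hence the form contains a vector $v$ of weight $2$ with $(v,\omega)=1$.

Since $(\omega,\omega)=12k$, we can write
$$v=\frac{\omega}{12k}+v'+L_{-1}v''$$
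with $v'$ primary and $v''\in V_1$. By~\cite{Zhu}, the graded traces of the zero modes ${\rm o}(v')$ and ${\rm o}(v'')$ are modular forms of weights $2$ and $1$. The first has constant term zero and the second vanishes. Also ${\rm o}(L_{-1}v'')=-{\rm o}(v'')$. Consequently
$$\tr|_{V_k}\,{\rm o}(v)=\frac{k\dim V_k}{12k}=\frac{\dim V_k}{12}.$$
The left hand side lies in ${\cal O}$, which proves (b).

\smallskip

(c) We take $t=0$. The functions $T(\tau,z)/\Delta^k$ are then indexed by the $n$-torsion points $z$, and by Lemma~\ref{jacobi} they are permuted by ${\rm SL}_2(\Z)$. The one at $z=0$ is $\chi_V$, and their sum is $n\chi_{V'}$. Their Fourier coefficients lie in $\Z[e(1/n)]$. So their elementary symmetric functions are polynomials in $j$ over this ring, and their values at $\tau_0=i$ and at $\tau_0=e(1/3)$ are algebraic integers.

Take $\tau_0=i$ if $p=2$ and $\tau_0=e(1/3)$ if $p=3$. The corresponding elliptic curve has a cyclic group of automorphisms of order $d$, which preserves these values. Since $p\nmid n$, it acts freely on the non-zero $n$-torsion points. Therefore $n\chi_{V'}(\tau_0)\equiv\chi_V(\tau_0)\pmod d$, and Lemma~\ref{constant} gives (c). \eop

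\subsection{Examples}

\begin{example}\rm
For the lattice vertex operator algebra of $E_8^3$ one has $N(V)=720$. A root $\alpha$ defines the automorphism $e(\alpha_{(0)}/n)$, of type $1$. On $V_1$ the operator $\alpha_{(0)}$ has the eigenvalues $\pm2$ once each and $\pm1$ with multiplicity $56$ each. The right hand side in Theorem~\ref{anomaly} is $6\,(8+112)=720$.
\end{example}

\begin{example}\rm
For the Moonshine module, the number $h$ in Corollary~\ref{moonshine} is the one in the symbols $n|h$ of Conway and Norton~\cite{CN}, who read off $h\mid24$ from their tables. The class 24J has $h=12$. By Corollary~\ref{extremal}~(a), the Monster can act on an extremal algebra with the same types as on the Moonshine module only if $12$ divides $P(k)-P(k-1)$. This fails for $2\leq k\leq6$. For $k=2$, Monster symmetry was studied by other means in~\cite{Gai}.
\end{example}

\begin{example}\rm
The bound in Theorem~\ref{hasse} is attained for every prime $p\equiv1\pmod4$. Choose $a$ with $a^2\equiv-1\pmod p$. The glue vector $([1],[a])$ extends the root lattice $A_{p-1}\oplus A_{p-1}$ to an even unimodular lattice $L$ of rank $c=2(p-1)$. A Coxeter element has order $p$, preserves $L$ and has no non-zero fixed vector. The twisted module for a lift $g$ of order $p$ is a Fock space tensored with a space of dimension $|L/(1-g)L|^{1/2}=p$~\cite{Le}. The case $p=5$ is the lattice $E_8$.
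\end{example}

\begin{example}\rm
The orbifold of the third tensor power of the Moonshine module by a cyclic permutation has $k=3$ and $\dim V_3=21493760$, which is prime to $3$. This is compatible with (\ref{linpei}). By Theorem~\ref{divisible}, this algebra has no self-dual form at $3$, and all its automorphisms of order divisible by $3$ have type divisible by $3$. So a proof of (\ref{linpei}) in general must use the factor $k$, which our arguments do not.
\end{example}

We close with a question. Identify $H^4(\langle g\rangle,\Z)$ with $\Z/n$ through the square of the first Chern class of the character $g\mapsto e(1/n)$, and let $\alpha$ be the class corresponding to $t$. Theorem~\ref{anomaly} then reads
$$N(V)\,\alpha+12\,c_2(V_k)=0.$$
Does this equation hold in $H^4(G,\Z)$ for the anomaly $\alpha$ of every finite group $G$ of automorphisms? For the Monster it does, by~\cite{JF}.

\end{document}
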